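\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Is}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the Price of Retransmission Requests in One-Shot Interactive Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the expected number of bits needed to simulate a single run of a two-party protocol. Braverman and Rao showed that $r$ messages with internal information cost $I$ can be simulated with $I+O(\sqrt{rI})$ bits, plus a term that depends on the error. Their method is incremental hashing with ACK/NACK feedback. Whether the square-root term is necessary has been open even for one message, which is the one-shot Slepian--Wolf problem. We show that it is necessary and find its constant: at error $\eps$, the worst-case cost is
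\[
(1-\eps)\big(I+\sqrt{2rI}\big)+O\big(r\log(I/\eps)\big).
\]
The lower bound allows unlimited interaction and arbitrary feedback. Its proof reduces any simulator to a quantizer for a hidden state. We also show that the square root disappears when the two parties exchange their inputs. There the same word can carry both data and a retransmission request, and the overhead is logarithmic.
\end{abstract}

\section{Introduction}

Suppose that Alice holds $X$, Bob holds a correlated $Y$, and Bob must learn $X$. Over many independent copies, $\Hs(X|Y)$ bits per copy suffice~\cite{sw}. With a single copy, Alice does not know how many bits Bob needs. The known protocols therefore behave like HARQ (hybrid automatic repeat request): Alice sends hash bits, and Bob keeps asking for more. This step is repeated for every message when an interactive protocol is compressed to its information cost~\cite{br}. Our goal is to find the price of these requests.

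\subsection{A Motivating Example}

Let Alice send the bits of a random hash of $X$. Bob can decode once he has about $k=\log(1/P(X|Y))$ of them. The mean of $k$ is $H=\Hs(X|Y)$, but neither party knows its value. Suppose that Alice pauses every $\ell$ bits for a one-bit acknowledgment (ACK) or request (NACK). She overshoots by about $\ell/2$ bits, and Bob answers about $H/\ell$ times. The total is roughly
\[
H+\frac{\ell}{2}+\frac{H}{\ell}\ \geq\ H+\sqrt{2H}.
\]

In a study of HARQ over fading channels, Tuninetti~\cite{tun} treated a retransmission request as a coarse quantizer of a hidden state, and showed that a feedback symbol should not be spent on the request alone. In those protocols, one value of the symbol asks for a retransmission. The other values name the least power that completes decoding.

In our example the hidden state is $k$, and Alice's pauses are the thresholds of a quantizer for $k$. The feedback looks wasteful, since nearly all of Bob's bits are NACKs. One may hope that a design like that of~\cite{tun} removes the square root.

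We address this hope in two ways. First, for a suitable source, \emph{every} protocol is statistically close to such a quantizer, with thresholds that are independent of $k$. This gives a lower bound. Second, when Bob must also deliver $Y$, the design of~\cite{tun} does apply. Requests then share their words with data, and the party that decodes first names the amount that the other still needs.

\subsection{Past Work}

Braverman and Rao~\cite{br} simulated an $r$-message protocol of information cost $I$ with $I+O(\sqrt{rI}+r\log(r/\eps))$ bits on average. They used this to prove that information equals amortized communication. Brody et al.~\cite{brody} gave a one-shot Slepian--Wolf protocol with few rounds and cost $O(H+\log(1/\eps))$.

The closest work is that of Kozachinskiy~\cite{koz}. He improved the one-message bound to $H+2\sqrt H+O(\log(1/\eps))$, asked whether such bounds are tight, and exhibited a source that needs $H+\Omega(\log(1/\eps))$ bits. We know of no earlier lower bound of order $\sqrt H$ on the overhead.

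The overhead is only logarithmic when the receiver has no side information~\cite{hjmr}, or when the source is uniform on its support~\cite{orl}. Trade-offs between rounds and bits were studied in the setting of Kolmogorov complexity in~\cite{bkv}. With very many messages, communication can be exponentially larger than information~\cite{gkr}. That separation does not address the additive term for few messages.

For the exchange of both inputs, the protocols of~\cite{tvw,tw} send hashes in steps, with separate acknowledgments. They pay both for the size of a step and for the number of steps.

Several of our tools are borrowed. Sampling by an exponential race, and the rank estimate that goes with it, come from the Poisson matching lemma~\cite{la}. The induction in the lower bound is a form of round elimination~\cite{mnsw}. Proposition~\ref{prop:quant}(b) is a discrete version of a classical fact about inspection schedules~\cite{bhp}. Gaining a factor $1-\eps$ by aborting at the start is a standard device~\cite{ppv}.

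\subsection{Contributions}

\begin{enumerate}
\item We prove that some $r$-message protocols of information cost $I$ need $(1-\eps)(I+\sqrt{2rI})-O(r\log I)$ bits. This answers the question in~\cite{koz}. It also shows that the square-root term in~\cite{br} has the right order whenever $r=o(I/\log^2I)$.
\item We give a simulator with the same two leading terms. For one message, it lowers the constant in~\cite{koz} from $2$ to the optimal value $\sqrt2$.
\item We show that two parties can exchange their inputs with $\Hs(X|Y)+\Hs(Y|X)$ bits plus a logarithmic overhead. The protocol also has a guarantee for each individual pair of inputs.
\end{enumerate}

\subsection{Paper Organization}

Section~\ref{sec:model} gives the model, and Section~\ref{sec:quant} evaluates ACK/NACK quantizers. Sections~\ref{sec:upper} and~\ref{sec:main} contain the upper and lower bounds. Section~\ref{sec:hide} presents the technique behind the lower bound. Section~\ref{sec:exch} treats data exchange, and Section~\ref{sec:concl} lists what remains open. The longer proofs are in the appendices.

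\section{System Model and Performance Metric}
\label{sec:model}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. All inputs and messages take finitely many values. The constants hidden by $O(\cdot)$ are absolute.

Alice holds $X$ and Bob holds $Y$, and both know the joint law. An \emph{$r$-message protocol} $\pi$ produces messages $M_1,\dots,M_r$, sent alternately by Alice and Bob. The message $M_t$ is drawn from a law $P_t$ determined by the sender's input and by $M^{t-1}$. Let $Q_t$ be the conditional law of $M_t$ given the receiver's input and $M^{t-1}$. By the chain rule, the internal information cost is
\begin{equation}
\Is(X;M^r|Y)+\Is(Y;M^r|X)=\sum_{t=1}^r\E\big[D(P_t\|Q_t)\big].
\label{eq:ic}
\end{equation}

A \emph{simulator} is a communication protocol in the usual sense, with public and private coins. Given the public coins, it is a binary tree in which each internal node belongs to one party. The owner of the current node sends one bit, which depends on that party's input and coins. At a leaf, each party outputs a transcript of $\pi$; call these outputs $\widehat M_A$ and $\widehat M_B$. A \emph{block} is a maximal run of bits sent by one party. The number of blocks is not limited.

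The \emph{cost} of a simulator is the expected number of bits sent by the two parties together. Its \emph{error} is the total variation distance between the laws of $(X,Y,\widehat M_A,\widehat M_B)$ and $(X,Y,M^r,M^r)$. For deterministic $\pi$, this is the probability that some output is wrong.

Our performance metric is
\[
C(r,I,\eps)=\sup_{(X,Y),\,\pi}\ \inf\{\text{cost of a simulator of $\pi$ with error at most $\eps$}\}.
\]
The supremum is over all sources and all $r$-message protocols with information cost at most $I$. Throughout, we assume $I\geq2r$, so that $\sqrt{2rI}\leq I$.

\section{Cost of an ACK/NACK Quantizer}
\label{sec:quant}

A \emph{schedule} is a sequence of integers $0=a_0<a_1<a_2<\cdots$, the bit counts at which the sender pauses. If the receiver needs $k\geq1$ bits, the schedule costs
\[
f(k)=a_i+i\qquad\text{for } a_{i-1}<k\leq a_i .
\]
A schedule may end at $a_m$, with $m\geq0$. We then charge a penalty $V$ for quitting, and set $f(k)=a_m+m+V$ for $k>a_m$.

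\begin{proposition}
\label{prop:quant}
(a) Let $a_i=a_1+(i-1)\ell$ for $i\geq1$, with $a_1$ uniform on $\{1,\dots,\ell\}$. Then, for every fixed $k$,
\[
\E[f(k)]\leq(1+1/\ell)\,k+(\ell+1)/2 .
\]
(b) Let $h>0$ and $V=h+\sqrt{2h}$. If $\Pr[k>a]=e^{-a/h}$ for all integers $a\geq0$, then every finite schedule has $\E[f(k)]\geq V$.
\end{proposition}

\begin{IEEEproof}
(a) The overshoot is uniform on $\{0,\dots,\ell-1\}$. Each positive integer is a pause with probability $1/\ell$, so the expected number of pauses used is $1+(k-1)/\ell$.

(b) For $x>0$ we have $1/(1-e^{-x})\geq1/x+1/2$, which is the inequality $\coth(x/2)\geq2/x$. Hence, for every $\ell>0$,
\[
\frac{\ell+1}{1-e^{-\ell/h}}\geq(\ell+1)\Big(\frac h\ell+\frac12\Big)\geq h+\frac h\ell+\frac\ell2\geq V .
\]
Step $i$ is paid for exactly when $k>a_{i-1}$. Taking $\ell=a_i-a_{i-1}$ above gives
\begin{align*}
\E[f(k)]&=\sum_{i=1}^m e^{-a_{i-1}/h}(a_i-a_{i-1}+1)+Ve^{-a_m/h}\\
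&\geq V\sum_{i=1}^m\big(e^{-a_{i-1}/h}-e^{-a_i/h}\big)+Ve^{-a_m/h}=V .
\end{align*}
\end{IEEEproof}

\section{Cost Upper Bound}
\label{sec:upper}

\begin{theorem}
\label{thm:upper}
For $0<\eps<1$,
\[
C(r,I,\eps)\leq(1-\eps)\big(I+\sqrt{2rI}\big)+O\big(r\log(I/\eps)\big).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

Remarks:
\begin{enumerate}
\item The simulator has the same outline as those of~\cite{br,koz}. The better constant comes from the random offset in Proposition~\ref{prop:quant}(a), which halves the overshoot.
\item The receiver of each message sends only ACKs and NACKs. The next section shows that no other use of the feedback improves the two leading terms in the worst case.
\end{enumerate}

\section{Main Result: A Matching Lower Bound}
\label{sec:main}

\begin{theorem}
\label{thm:lower}
For $0\leq\eps<1$,
\[
C(r,I,\eps)\geq(1-\eps)\big(I+\sqrt{2rI}\big)-O(r\log I).
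\]
The bound is witnessed by a deterministic protocol. For $r=1$, this protocol is $M_1=X$.
\end{theorem}

\begin{corollary}
Let $H\geq2$ and $0<\eps<1$. Among sources with $\Hs(X|Y)\leq H$, the worst-case cost of delivering $X$ to Bob with error probability $\eps$ is
\[
(1-\eps)\big(H+\sqrt{2H}\big)+O\big(\log(H/\eps)\big).
\]
\end{corollary}

Remarks:
\begin{enumerate}
\item For $\eps=1/I$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give $C=I+\sqrt{2rI}+O(r\log I)$. The remainder is negligible against $\sqrt{2rI}$ when $r=o(I/\log^2I)$.
\item In the sampling problem of~\cite{br}, Alice knows $P$, Bob knows $Q$, and both must output the same sample from $P$. Write $D=D(P\|Q)$. If a protocol costs at most $D+c\sqrt D+O(\log((D+2)/\eps))$ for every pair $(P,Q)$, then $c\geq\sqrt2$. To see this, let $P$ be the point mass at $X$, let $Q=P(\cdot|Y)$, and apply Jensen's inequality and the corollary with $\eps=1/H$.
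\end{enumerate}

We now describe the hard source and derive Theorem~\ref{thm:lower} from one proposition.

\subsection{Parameters}

Set
\begin{equation}
\begin{aligned}
L&=\lceil4I^2\rceil, & W&=L+2I, & \Delta&=\big\lceil\log\big(2r(L+1)W^2\big)\big\rceil,\\
h&=I/r-\Delta-\log I-4,\quad & V&=h+\sqrt{2h},\quad & n&=\lceil h\ln W\rceil .
\end{aligned}
\label{eq:par}
\end{equation}
Note that $\Delta=O(\log I)$. If $h\leq0$, then $I=O(r\log I)$ and the theorem is trivial. We therefore assume $h>0$. Using $\sqrt{x-y}\geq\sqrt x-\sqrt y$, we get
\begin{equation}
I+\sqrt{2rI}-O(r\log I)\leq rV\leq2I .
\label{eq:V}
\end{equation}
Choose an integer $N$ so large that $\gamma=r2^{n+\Delta+1}/N$ satisfies $\gamma\leq1/W$ and $h_2(\gamma)+\gamma\log N\leq1$. Here $h_2$ is the binary entropy function.

\subsection{The hard source}

A \emph{list} consists of $n$ segments, and segment $k$ has $2^{k+\Delta}$ positions. A random \emph{level} is $k=\min\{k_0,n\}$, where $k_0$ has the law in Proposition~\ref{prop:quant}(b). A random \emph{position} is uniform on the segment of a random level.

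We define pairs $(U_t,\Lambda_t)$ recursively. The pair $(U_0,\Lambda_0)$ is constant. For $t\geq1$:
\begin{itemize}
\item Draw independently a pair $(U_{t-1},\Lambda_{t-1})$, a \emph{label} $Z_t$ uniform on $\{1,\dots,N\}$, and a random position $J_t$.
\item Set $U_t=(Z_t,\Lambda_{t-1})$.
\item Let $\Lambda_t$ be a list whose entry at position $J_t$ is $(Z_t,U_{t-1})$. All its other entries are fresh independent copies of $(Z_t,U_{t-1})$.
\end{itemize}
The entries of $\Lambda_t$ are thus independent and identically distributed (iid), and $\Lambda_t$ is independent of $J_t$. Alice receives $X=U_r$ and Bob receives $Y=\Lambda_r$.

The protocol $\pi$ works as follows. The holder of $U_t$ sends its label and keeps its list $\Lambda_{t-1}$. The other party finds the first entry of his list with that label, and keeps the second component of that entry. (If there is no such entry, he uses the first entry.) They then continue at depth $t-1$, with their roles reversed.

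Call it a \emph{collision} if, for some $t$, the label $Z_t$ also occurs at a position of $\Lambda_t$ other than $J_t$. A collision has probability at most $\gamma$. Without one, the transcript of $\pi$ is $(Z_r,\dots,Z_1)$.

Without a collision, the message at depth $t$ can be read off from $J_t$, the receiver's input and the earlier messages. By Fano's inequality, its term in~\eqref{eq:ic} is at most $\Hs(J_t)+1$. Also $\E[k_0]\leq h+1\leq I$ and $\Hs(k_0)\leq\log(e\,\E[k_0])$. Therefore
\[
\Hs(J_t)+1=\Hs(k)+\E[k]+\Delta+1\leq\log(eI)+h+\Delta+2\leq I/r .
\]
So $\pi$ has information cost at most $I$.

\subsection{Proof of Theorem~\ref{thm:lower}}

For $0\leq t\leq r$, let $\mathcal P_t$ be the following class of randomized protocols on the inputs $(U_t,\Lambda_t)$. The holder of $\Lambda_t$ first sends one \emph{free message}, from an alphabet of at most $2^{(r-t)(L+1)}$ symbols. The parties then exchange at most $L$ bits, and each outputs a guess of $(Z_t,\dots,Z_1)$. Let $b$ be the number of bits exchanged, not counting the free message. An error occurs if either guess is wrong.

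\begin{proposition}
\label{prop:ind}
Every protocol in $\mathcal P_t$ satisfies $\E[b]+tV\Pr[\mathrm{error}]\geq t(V-6)$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:ind}.
\end{IEEEproof}

Now take a simulator of $\pi$ with error at most $\eps$ and cost $c$. We may assume $c\leq2I$, since otherwise there is nothing to prove. Stop the simulator after $L$ bits. By Markov's inequality, this adds at most $1/(2I)$ to the error. The result belongs to $\mathcal P_r$, and it guesses $(Z_r,\dots,Z_1)$ with error probability at most $\eps+\gamma+1/(2I)$. Proposition~\ref{prop:ind} and $rV\leq 2I$ give
\[
c\geq(1-\eps)\,rV-6r-2 .
\]
The theorem follows from~\eqref{eq:V}.

\section{Bounding Technique}
\label{sec:hide}

The link between general protocols and quantizers is the following fact. Until the speaker has sent enough bits to single out an entry of the list, the conversation is almost the same as if that entry were absent. This remains true through the \emph{end} of the block in which the speaker crosses that point, however long the block is. For this reason the overshoot cannot be avoided.

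Let $\omega$ be a finite random variable, and let $e(\omega)$ be a function of it, with law $\nu$. Let $\Lambda=(E_i)$ be a finite list, and let $\mathcal K$ be a set of $K$ of its positions. We compare two laws:
\begin{itemize}
\item Under $\mathbb P_0$, the entries are iid with law $\nu$ and independent of $\omega$.
\item Under $\mathbb P_1$, we start from $\mathbb P_0$ and overwrite one entry, at an independent uniform position in $\mathcal K$, with $e(\omega)$.
\end{itemize}
A \emph{speaker}, whose input is a function of $\omega$, and a \emph{listener}, whose input is $\Lambda$, run a deterministic protocol. The listener may open it with one message from a finite alphabet.

Fix an integer $k\geq1$. Let $\tau$ be the history up to the end of the first block of the speaker that brings the speaker's bit count to $k$ or more. If there is no such block, let $\tau$ be the whole history, and say that the protocol \emph{quits}.

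\begin{proposition}
\label{prop:hide}
Suppose that the protocol has at most $2^B$ partial histories, where $B\geq2$. Then the laws of $(\omega,\tau)$ under $\mathbb P_0$ and $\mathbb P_1$ are within total variation distance $\sqrt{2B\,2^k/K}$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:hide}.
\end{IEEEproof}

The listener's bits enter this bound only through $B$, whereas the speaker's bits enter through $2^k$. A margin of $\Delta=O(\log I)$ bits in the size of each segment therefore neutralizes any polynomial amount of feedback.

\section{Combining Requests with Data}
\label{sec:exch}

In Theorem~\ref{thm:lower}, the listener has nothing useful to say while he waits. When both inputs must be delivered, he does. For a law $P$ on pairs, write
\[
\imath(x|y)=-\log P(x|y),\qquad \imath(y|x)=-\log P(y|x),\qquad s(x,y)=\imath(x|y)+\imath(y|x).
\]

\begin{theorem}
\label{thm:exch}
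Let $0<\eps<1$.

(a) There is a public-coin protocol with the following property. For every $(x,y)$ in the support of $P$, with probability at least $1-\eps$, each party recovers the other's input and the number of bits sent is at most
\[
s(x,y)+2\log(1/\eps)+O\big(\log\big(2+s(x,y)+\log(1/\eps)\big)\big).
\]

(b) Let $S=\Hs(X|Y)+\Hs(Y|X)$. The protocol $M_1=X$, $M_2=Y$ can be simulated with error $\eps$ at cost $S+O(\log((S+2)/\eps))$.
\end{theorem}

\subsection{Protocol description}

Let $\sigma=\lceil\log(4/\eps)\rceil$, $w_i=2\lceil\log(i+1)\rceil$, and $\lambda_i=\sum_{j\leq i}\log(2^{w_j}-1)$, with $\lambda_0=0$.
\begin{itemize}
\item The parties alternate, starting with Alice. The $i$-th word of each party has $w_i$ bits.
\item A party that has not yet decoded sends a public random hash of its input, uniform over the \emph{nonzero} words. Hash values are independent across inputs, turns and parties. Such a word is both data and a NACK.
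\item After receiving $i$ hashes, Bob accepts a value $x'$ that matches all of them and satisfies $\imath(x'|y)+\sigma\leq\lambda_i$, if there is one. Alice uses the symmetric rule.
\item The first party to accept sends the zero word at its next turn. Say this is Bob, who has accepted $x'$ and has sent $i$ hashes so far. He can now compute what Alice lacks:
\[
z=\max\{0,\lceil\imath(y|x')+\sigma-\lambda_i\rceil\}.
\]
He sends $z$ with a prefix code of length $O(\log(z+2))$, followed by $z$ fresh hash bits of $y$.
\item Alice outputs a value $y'$ that matches Bob's $i$ hashes and $z$ bits, and satisfies $\imath(y'|x)+\sigma\leq\lambda_i+z$.
\end{itemize}
The analysis is in Appendix~\ref{app:exch}.

\subsection{Discussion}

\begin{enumerate}
\item The protocol in part (b) has two messages and information cost $S$. Theorem~\ref{thm:upper} would give it an overhead of $2\sqrt S$.
\item Part (a) yields a universal protocol for sequences of length $n$ over alphabets $\mathcal X$ and $\mathcal Y$. Let $P$ choose a joint type uniformly, and then a uniform pair of that type. Counting types gives
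\[
\imath(x^n|y^n)\leq n\widehat{\Hs}(x^n|y^n)+|\mathcal X||\mathcal Y|\log(n+1),
\]
where $\widehat{\Hs}$ is the empirical conditional entropy. The same bound holds with the roles reversed. The excess over the sum of the two empirical conditional entropies is thus $O(|\mathcal X||\mathcal Y|\log(n+1)+\log(1/\eps))$ bits.
\end{enumerate}

\section{Conclusions and Future Work}
\label{sec:concl}

For worst-case one-shot compression, retransmission requests cost $\sqrt{2rI}$ bits, and plain ACK/NACK feedback attains this value. For data exchange, the requests can share their words with data, and their cost falls to a logarithm.

We have not determined the logarithmic remainder. In particular, our bounds do not identify the overhead when $r$ is of order $I/\log^2I$ or larger. Our hard source is also far from a product source. The optimal overhead for delivering a long iid sequence, such as the input of a binary symmetric channel whose output Bob holds, is a separate question.

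\appendices

\section{Proof of Theorem~\ref{thm:upper}}
\label{app:upper}

Let $\ell=\lceil\sqrt{2I/r}\,\rceil$. For an integer $\sigma\geq1$ to be chosen below, define
\[
\kappa(j)=\lceil\log j+2\log(1+\log j)\rceil+\sigma,\qquad j\geq1 .
\]
Grouping the values of $j$ dyadically gives $\sum_j2^{-\kappa(j)}\leq2^{-\sigma}\sum_{i\geq0}(1+i)^{-2}\leq2^{1-\sigma}$.

\emph{One message.} The sender knows $P$ and the receiver knows $Q$. For each possible message $m$, the public coins supply a unit-mean exponential variable $T_m$ and an infinite string of fair bits, all independent. The sender selects
\[
M=\arg\min_m T_m/P(m).
\]
The receiver ranks the messages by increasing $T_m/Q(m)$, placing those with $Q(m)=0$ last. Let $R$ be the rank of $M$.

The sender transmits the string of $M$ on the schedule of Proposition~\ref{prop:quant}(a), with a fresh public offset. At each pause, suppose that $a$ bits have been sent. The receiver looks for a message whose string matches these bits and whose rank $j$ has $\kappa(j)\leq a$. If there is one, he accepts it and sends ACK. Otherwise he sends NACK.

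Call the step \emph{bad} if some $m\neq M$, of rank $j$ say, shares its first $\kappa(j)$ bits with $M$. This has probability at most $2^{1-\sigma}$. If the step is not bad, the receiver accepts $M$, and the number of bits used is $f(\kappa(R))$.

By the standard properties of independent exponentials, $M$ has law $P$, and $\Theta=T_M/P(M)$ is a unit-mean exponential independent of $M$. Given $M=m$ and $\Theta=\theta$, each other $T_{m'}$ equals $\theta P(m')$ plus a unit-mean exponential. So $m'$ is ranked before $m$ with probability at most $\theta P(m)Q(m')/Q(m)$. Summing over $m'$ and averaging over $\theta$ gives $\E[R|M=m]\leq1+P(m)/Q(m)$. By Jensen's inequality,
\begin{equation}
\E[\log R]\leq D(P\|Q)+\sum_mP(m)\log\Big(1+\frac{Q(m)}{P(m)}\Big)\leq D(P\|Q)+1 .
\label{eq:rank}
\end{equation}

\emph{All messages.} Apply this step to each message in turn, with fresh coins. In the \emph{ideal run}, each step uses the true earlier messages, so the transcript has the law prescribed by $\pi$. Let $R_t$ be the rank at step $t$ of the ideal run, and let $b^*=\sum_tf(\kappa(R_t))$. From~\eqref{eq:ic}, \eqref{eq:rank} and Jensen's inequality,
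\[
\sum_t\E[\kappa(R_t)]\leq I+O\big(r(\sigma+\log I)\big).
\]
Proposition~\ref{prop:quant}(a) and the choice of $\ell$ then give
\[
\E[b^*]\leq I+\sqrt{2rI}+O\big(r(\sigma+\log I)\big).
\]
Unless some step of the ideal run is bad, the actual run follows it and uses $b^*$ bits.

\emph{Error and truncation.} Put $\delta=\eps/I$, $L'=\lceil c(I/\delta)^2\rceil$ and $\sigma=\lceil\log(2rL')\rceil$. A bad step then occurs with probability at most $1/L'$. Since $\E[b^*]=O(I\log L')$, we can fix the absolute constant $c$ so that $1+\E[b^*]\leq\delta L'$.

Stop the simulator after $L'$ bits. Its cost is at most $\E[b^*]+1$. By Markov's inequality, its error is at most $(1+\E[b^*])/L'\leq\delta$.

Finally, use a public coin to skip the whole simulation with probability $\eps-\delta$. The error is now at most $\eps$, and the cost is at most $(1-\eps+\delta)(\E[b^*]+1)$. Since $\sigma=O(\log(I/\eps))$ and $\delta(I+\sqrt{2rI})\leq2$, the theorem follows.

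\section{Proof of Proposition~\ref{prop:hide}}
\label{app:hide}

\emph{One rectangle.} Let $F$ be a set of values of $\omega$, and let $G$ be a set of lists. Write $\alpha=\mathbb P_0[\omega\in F]$ and $\beta=\mathbb P_0[\Lambda\in G]$, and assume $\beta>0$. Define $\varphi(v)=\Pr[\omega\in F\,|\,e(\omega)=v]$.

Under $\mathbb P_1$, the list is still iid and is independent of the overwritten position. Hence
\[
\mathbb P_1[F\times G]=\beta\,\E_0[\Sigma\,|\,G]/K,\qquad\text{where }\Sigma=\sum_{i\in\mathcal K}\varphi(E_i).
\]
The terms of $\Sigma$ are independent, lie in $[0,1]$, and have mean $\alpha$. Since $e^{-x}\leq1-x+x^2/2$ for $x\geq0$, every $\lambda>0$ satisfies
\[
\beta\,e^{-\lambda\E_0[\Sigma|G]}\leq\E_0\big[e^{-\lambda\Sigma}\big]\leq e^{K\alpha(-\lambda+\lambda^2/2)} .
\]
The first inequality is Jensen's. Taking logarithms gives
\[
\alpha-\frac{\E_0[\Sigma|G]}K\leq\frac{\ln(1/\beta)}{K\lambda}+\frac{\lambda\alpha}2 .
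\]
Optimizing over $\lambda$, we obtain
\begin{equation}
\mathbb P_0[F\times G]-\mathbb P_1[F\times G]\leq\beta\sqrt{2\alpha\ln(1/\beta)/K}.
\label{eq:rect}
\end{equation}

\emph{Counting prefixes.} Let $u$ be the history $\tau$ with its final run of speaker bits deleted; that run may be empty. Let $G_u$ be the set of lists consistent with the listener's moves in $u$, and put $\beta_u=\mathbb P_0[\Lambda\in G_u]$.

The speaker sends fewer than $k$ bits in $u$, and $u$ ends at a leaf or at a node of the speaker. For a fixed list, $u$ is therefore determined by the string of the speaker's bits in it. There are fewer than $2^k$ such strings, so
\begin{equation}
\sum_u\beta_u\leq2^k .
\label{eq:count}
\end{equation}

\emph{Summing.} The deleted run is determined by $u$ and $\omega$. Any event $\mathcal F$ that depends only on $(\omega,\tau)$ is thus a disjoint union of rectangles $F_u\times G_u$. Put $\alpha_u=\mathbb P_0[\omega\in F_u]$.

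The numbers $\alpha_u\beta_u$ sum to at most $1$, and there are at most $2^B$ of them. Hence
\[
\sum_u\alpha_u\beta_u\ln\frac1{\beta_u}\leq\sum_u\alpha_u\beta_u\ln\frac1{\alpha_u\beta_u}\leq\ln(2^B+1)\leq B .
\]
By~\eqref{eq:rect}, the Cauchy--Schwarz inequality and~\eqref{eq:count},
\[
\mathbb P_0[\mathcal F]-\mathbb P_1[\mathcal F]
\leq\sqrt{\frac2K}\,\Big(\sum_u\beta_u\Big)^{1/2}\Big(\sum_u\alpha_u\beta_u\ln\frac1{\beta_u}\Big)^{1/2}
\leq\sqrt{\frac{2B\,2^k}K}.
\]
Taking the supremum over $\mathcal F$ completes the proof.

\section{Proof of Proposition~\ref{prop:ind}}
\label{app:ind}

We use induction on $t$. The case $t=0$ is trivial. Let $t\geq1$. The quantity to be bounded is an average over the coins, so we may assume that the protocol is deterministic.

The holder of $U_t$ is the speaker, and the holder of $\Lambda_t$ is the listener. Let $k$ be the level of $J_t$, and set
\[
\omega=(Z_t,U_{t-1},\Lambda_{t-1}),\qquad e(\omega)=(Z_t,U_{t-1}).
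\]
Given $k$, the inputs have the law $\mathbb P_1$ of Section~\ref{sec:hide}, where $\mathcal K$ is segment $k$ and $K=2^{k+\Delta}$. Define $\tau$ with this value of $k$.

The protocol has at most $2^{r(L+1)}$ partial histories. By Proposition~\ref{prop:hide} and the choice of $\Delta$ in~\eqref{eq:par},
\begin{equation}
\text{the laws of $(k,\omega,\tau)$ under $\mathbb P_0$ and $\mathbb P_1$ are within distance $1/W$.}
\label{eq:close}
\end{equation}

Write $b=b_1+b_2$, where $b_1$ counts the charged bits in $\tau$. Let $\mathcal E$ be the error event. Let $\mathcal E'\subseteq\mathcal E$ be the event that some guess of $(Z_{t-1},\dots,Z_1)$ is wrong. Then
\begin{equation}
b+tV1_{\mathcal E}\ \geq\ \big(b_1+V1_{\mathcal E}\big)+\big(b_2+(t-1)V1_{\mathcal E'}\big).
\label{eq:split}
\end{equation}
We bound the expectations of the two parts in three steps.

\emph{Step 1: the first part is a quantizer.} Under $\mathbb P_0$, the complete run of the protocol is independent of $k$. Fix such a run. Let $a_1<\dots<a_m$ be the speaker's bit counts at the ends of the speaker's blocks. These form a finite schedule.

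The listener sends at least one bit between consecutive blocks of the speaker. For every value $k\geq1$, it follows that
\[
f(k)-1\leq b_1+V1_{\{\text{quit}\}}\leq W .
\]
If the level were $k_0$, Proposition~\ref{prop:quant}(b) would show that the middle term has mean at least $V-1$. Replacing $k_0$ by $k$ loses at most $We^{-n/h}\leq1$. Passing from $\mathbb P_0$ to $\mathbb P_1$ loses at most $1$, by~\eqref{eq:close}. Thus
\begin{equation}
\E_1\big[b_1+V1_{\{\text{quit}\}}\big]\geq V-3 .
\label{eq:s1}
\end{equation}

\emph{Step 2: quitting causes an error.} Fix $k$ and the list $\Lambda_t$. A run that quits is determined by a string of fewer than $k$ speaker bits. Over all such runs, the listener makes fewer than $2^k$ different guesses of $Z_t$.

The position $J_t$ is uniform on $2^{k+\Delta}$ positions and independent of the list. Fewer than $2^k$ positions carry a label that is both unique in the list and among these guesses. Therefore
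\[
\mathbb P_1[\text{quit and no error}]\leq2^{-\Delta}+\gamma\leq2/W .
\]
Since $V\leq W$, combining this with~\eqref{eq:s1} gives
\begin{equation}
\E_1\big[b_1+V1_{\mathcal E}\big]\geq V-5 .
\label{eq:s2}
\end{equation}

\emph{Step 3: the second part is a protocol of depth $t-1$.} We construct a protocol for the inputs $(U_{t-1},\Lambda_{t-1})$. The public coins supply $k$ and $Z_t$.
\begin{itemize}
\item The holder of $\Lambda_{t-1}$ forms $U_t=(Z_t,\Lambda_{t-1})$ and privately draws an iid dummy list. This party runs the given protocol alone on $U_t$ and the dummy list, obtains $\tau$, and sends $\tau$ as the free message.
\item The holder of $U_{t-1}$ privately draws $\Lambda_t$ from its conditional law under $\mathbb P_1$ given $(k,\omega,\tau)$.
\item The parties continue the given protocol from $\tau$, and output the last $t-1$ components of their guesses.
\end{itemize}

The second item can be carried out. Given $(k,\omega)$, the law of $\Lambda_t$ depends only on $k$ and $e(\omega)$. Conditioning further on $\tau$ only restricts $\Lambda_t$ to the lists consistent with the listener's moves in $\tau$. The holder of $U_{t-1}$ knows $k$, $e(\omega)$ and $\tau$. If the conditioning event has probability zero, that party uses a fixed list.

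The free message takes at most $2^{(r-t+1)(L+1)}$ values, so the new protocol belongs to $\mathcal P_{t-1}$. In it, $(k,\omega,\tau)$ has the law $\mathbb P_0$, and $\Lambda_t$ has the correct conditional law. By~\eqref{eq:close}, the joint law of $(k,\omega,\tau,\Lambda_t)$ is within distance $1/W$ of its law under $\mathbb P_1$.

The quantity $b_2+(t-1)V1_{\mathcal E'}$ is a function of these variables, with values in $[0,W]$. The induction hypothesis now gives
\begin{equation}
\E_1\big[b_2+(t-1)V1_{\mathcal E'}\big]\geq(t-1)(V-6)-1 .
\label{eq:s3}
\end{equation}
Adding~\eqref{eq:s2} and~\eqref{eq:s3}, and using~\eqref{eq:split}, proves the proposition.

\section{Proof of Theorem~\ref{thm:exch}}
\label{app:exch}

\emph{Error.} Fix $(x,y)$. A value $x'\neq x$ can be accepted in the alternating stage only if it matches the hashes of $x$ up to the first index $i$ with $\lambda_i\geq\imath(x'|y)+\sigma$. This has probability $2^{-\lambda_i}\leq2^{-\sigma}P(x'|y)$. Summing over $x'$ gives at most $2^{-\sigma}$. The same bound holds for a wrong acceptance by Alice.

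Now consider the final stage, when Bob accepts first. Define $(i,z)$ as the values Bob would use if Alice never accepted. They depend only on $(x,y)$ and on Alice's hash functions, so they are independent of Bob's hash functions. Given $(i,z)$, each eligible $y'\neq y$ passes Alice's test with probability $2^{-\lambda_i-z}\leq2^{-\sigma}P(y'|x)$. The sum over $y'$ is at most $2^{-\sigma}$. The same bound holds when Alice accepts first.

These four events have total probability at most $4\cdot2^{-\sigma}\leq\eps$. Outside them, every accepted value is correct, and the true input passes the final test.

\emph{Length.} We have $\lambda_i\geq i$. Since $-\log(1-x)\leq2x$ for $0\leq x\leq1/2$, we also have
\[
\sum_{j\leq i}w_j-\lambda_i\leq2\sum_{j\geq1}(j+1)^{-2}\leq2 .
\]
Assume that none of the four events occurs, and that Bob accepts first; the other case is symmetric. Suppose that he has then sent $i$ hashes and received $j$, where $|i-j|\leq1$. He did not accept earlier, and Alice has not accepted. Therefore
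\[
\lambda_{j-1}<\imath(x|y)+\sigma,\qquad\lambda_i<\imath(y|x)+\sigma .
\]
Alice sends at most $\lambda_{j-1}+2+w_j\leq\imath(x|y)+\sigma+2+w_j$ bits. Bob sends at most
\[
\lambda_i+2+w_{i+1}+z+O(\log(z+2))\leq\imath(y|x)+\sigma+3+w_{i+1}+O(\log(z+2))
\]
bits. Each of $i$, $j$ and $z$ is at most $s(x,y)+\sigma+1$. This proves (a).

\emph{Expected cost.} Let $L''=\lceil c((S+2)/\eps)^2\rceil$. Run the protocol with error parameter $1/L''$, and stop it after $L''$ bits. Let $\bar b(x,y)$ be the length bound in part (a) for this parameter. By Jensen's inequality, $\E[\bar b(X,Y)]\leq S+O(\log L'')$.

The cost is at most $\E[\bar b]+1$. By Markov's inequality, the error is at most $(1+\E[\bar b])/L''$, which is at most $\eps$ for a large enough absolute constant $c$. This proves (b).

\end{document}
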